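\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{theoremA}{Theorem}
\renewcommand{\thetheoremA}{\Alph{theoremA}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\def\<{\langle}
\def\>{\rangle}
\newcommand{\s}{\sigma}
\newcommand{\al}{\mathbf a}
\newcommand{\clal}{\overline{\mathbf a}}
\newcommand{\tW}{\tilde W}
\newcommand{\tS}{\tilde{\mathbb S}}
\newcommand{\BS}{\mathbb S}
\newcommand{\BW}{\mathbb W}
\newcommand{\BZ}{\mathbb Z}
\newcommand{\CA}{\mathcal A}
\newcommand{\CC}{\mathcal C}
\newcommand{\CO}{\mathcal O}
\newcommand{\CT}{\mathcal T}
\newcommand{\brF}{\breve F}
\newcommand{\brI}{\breve{\mathcal I}}
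\newcommand{\brK}{\breve{\mathcal K}}
\newcommand{\brP}{\breve{\mathcal P}}
\DeclareMathOperator{\Adm}{Adm}
\DeclareMathOperator{\Inv}{Inv}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{Fully Hodge-Newton decomposable pairs: a case-free proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Affine Deligne-Lusztig varieties; admissible set; Newton
stratification; minute coweights}
\subjclass[2020]{11G18, 14G35, 20G25, 20F55}

\begin{abstract}
G\"ortz, He and Nie characterized the fully Hodge-Newton decomposable pairs
$(G,\{\mu\})$ by six equivalent conditions, among them an inequality for $\mu$
and geometric properties of affine Deligne-Lusztig varieties. Their proof uses
a Hodge-Newton decomposition of these varieties in one direction, and an
analysis of individual affine Dynkin diagrams in the other.

We give a short proof that needs neither. It treats all groups, quasi-split or
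not, and all parahoric levels at once. The main steps are elementary arguments
about isometries of an apartment and the convex hull of the Weyl group orbit of
$\mu$. They also show directly why the conditions do not depend on the level.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}
For a few families of Shimura varieties, the basic locus in the special fibre
is built from classical Deligne-Lusztig varieties. G\"ortz, He and Nie
\cite{GHN} determined when this happens. They worked with the group-theoretic
model $X(\mu,b)_K$, the union of affine Deligne-Lusztig varieties attached to a
reductive group $G$ over a local field $F$, a conjugacy class of cocharacters
$\{\mu\}$, a $\s$-conjugacy class $[b]$ and a parahoric level $K$.

Their answer is a single inequality, the same for all root systems and all
levels. The proof, however, goes through the Dynkin diagrams and their maximal
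parahoric subgroups one at a time, and the authors point out that they have no
a priori explanation for the independence of $K$. The purpose of this paper is
to give a proof which is as uniform as the statement.

\subsection{Fully Hodge-Newton decomposable pairs}
We prove the main theorem of \cite{GHN} (Theorem~B there, in its precise form
Theorem~3.3) in its full generality. The notation is explained in
Sections~\ref{sec:prelim} and~\ref{sec:main}.

\begin{theoremA}[Theorem~\ref{main}]
Let the adjoint group of $G$ be simple over $F$, and let $K$ be any level. The
following are equivalent:
\begin{enumerate}[label=(\arabic*)]
\item $(G,\{\mu\})$ is fully Hodge-Newton decomposable;
\item $\mu$ is minute;
\item $X(\mu,b)_K$ is zero-dimensional for all non-basic $[b]\in B(G,\{\mu\})$;
\item the Iwahori double coset of each $w\in\Adm(\{\mu\})\cap{}^K\tW$ meets
only one $\s$-conjugacy class;
\item if such a double coset meets the basic class, then $w\s$ fixes a point of
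the closed base alcove;
\item the same conclusion holds whenever such a $w$ has central Newton vector.
\end{enumerate}
\end{theoremA}

The geometric conditions follow quickly from the next statement. In \cite{GHN}
it comes out as a consequence of the whole theory. Here it is proved first.

\begin{theoremA}[Theorem~\ref{dichotomy}]
Let $\mu$ be minute and $w\in\Adm(\{\mu\})$. If the Newton vector of $w$ is
central, then $w\s$ fixes a point of the closed base alcove. Otherwise $w$ is
$\s$-straight.
\end{theoremA}

\subsection{The method}
We view $g=w\s$ as an isometry of the apartment. If $w$ is admissible, then $g$
moves the barycentre of the base alcove by a vector in the polytope
$P=\operatorname{conv}(W_0\mu)$. We call $g$ \emph{decomposable} if this vector
lies on a supporting hyperplane of $P$ which misses the origin and is preserved
by the linear part of $g$. The proof is organized around the condition
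\begin{enumerate}
\item[(D)] \emph{every admissible element with non-central Newton vector is
decomposable,}
\end{enumerate}
in which no level occurs.

If $\mu$ is minute, then a congruence modulo $\BZ$ gives (D), in a sharper form
which also gives straightness. By convexity, (D) implies (6) for every level.
The converse replaces the case analysis. Take a counterexample $g$ to (D) whose
linear part has a fixed space of least dimension. Then a reflection which moves
the Newton vector of $g$, and keeps $g$ admissible, turns $g$ into an element
of finite order. Condition (6), for any one level, restricts the position of
the hyperplanes of all these reflections, and a local criterion
(Lemma~\ref{local}) shows that $g$ was decomposable after all. Once (6) is known
for all levels, we are free to choose a convenient one, and a single twisted
Coxeter element yields the inequality~(2).

\subsection{Earlier work}
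To our knowledge, the proof in \cite{GHN} is the only one in the literature.
Later work on neighbouring questions, such as \cite{GHN2}, \cite{HNY} and
\cite{SV}, builds on that paper. There, (2)$\Rightarrow$(3) is deduced from the
Hodge-Newton decomposition \cite[\S4]{GHN}, which relies on the theory of alcove
elements and on a theorem of He and Zhou about connected components, and from
the classification of pairs of Harris-Taylor type. The implication
(6)$\Rightarrow$(2) \cite[\S6]{GHN} is reduced to groups that are simple over
$\brF$ and to maximal $K$, and is then checked type by type. None of these steps
occurs below, and no result of \cite{GHN} is used. (The Hodge-Newton
decomposition and the classification are separate theorems of \cite{GHN}; we do
not reprove them.) Apart from textbook material, we quote only the general facts
(A1)--(A4) of Section~\ref{sec:prelim}, all of which the original proof uses as
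well. The equivalence of (2) and (6) needs none of them.

Several ideas are borrowed, although we prove what we need.
Lemma~\ref{polytope} is the argument of Kottwitz and Rapoport \cite{KR} that
admissible elements are permissible, and its equality case is the idea of
\cite[Lemma~4.12]{GHN}. The relation between the admissible set and the faces of
$P$ is studied further in \cite{PR} and \cite{Yu}. Our proof of
(1)$\Leftrightarrow$(2) follows \cite[\S\S5.1--5.2]{GHN}, with a direct
construction in place of the description of $B(G,\{\mu\})$ in \cite{HN18}.
Lemma~\ref{support} is known; compare \cite[\S\S5.9--5.10]{GHN}.
Lemma~\ref{curve} combines Deligne-Lusztig reduction, used much as in
\cite[\S5.7]{GHN} and \cite[\S3]{GHN2}, with a discrete form of the gradient flow
of He and Nie \cite{HN14}. Lemma~\ref{star} is a geometric form of the partial
conjugation method of B\'edard, Lusztig and He (see \cite{He07}), combined with
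the argument of \cite[Proposition~5.1]{HH}. One step of Lemma~\ref{local} is in
the spirit of Dyer's work on Bruhat intervals \cite{Dy}. Finally, the
computation in \S\ref{6to2} extends the one made for a $\s$-fixed special vertex
in \cite[Corollary~6.10]{GHN}. The new points are the direct proof of
straightness and the passage from one level to all levels through (D).

\subsection{Leitfaden}\label{leitfaden}
We write $(6)_K$ when the level matters. The implications are
\begin{gather*}
(1)\overset{\S\ref{1to2},\ \S\ref{2to1}}{\Longleftrightarrow}(2)
\overset{\S\ref{2to345}}{\Longrightarrow}(3),(4),(5),
\qquad\quad
(3)\text{ or }(4)\text{ or }(5)\overset{\S\ref{345to6}}{\Longrightarrow}(6)_K,\\
(6)_K\overset{\S\ref{6toD}}{\Longrightarrow}(\mathrm D)
\overset{\S\ref{Dto6}}{\Longrightarrow}(6)\text{ for all levels}
\overset{\S\ref{6to2}}{\Longrightarrow}(2).
\end{gather*}

\section{Notation and preliminaries}\label{sec:prelim}

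\subsection{The group-theoretic set-up}\label{setup}
Our conventions are those of \cite[\S2]{GHN}, except that the apartment is taken
modulo the centre. Let $F$ be a non-archimedean local field, $\brF$ the
completion of its maximal unramified extension, and $\s$ the Frobenius. Let $G$
be a connected reductive group over $F$ whose adjoint group is simple over $F$.
Fix a $\s$-stable apartment $V$ of the adjoint group over $\brF$ and a
$\s$-stable alcove $\al\subset V$, with barycentre $o$ and Iwahori subgroup
$\brI\subset G(\brF)$. Let $\tW=W_a\rtimes\Omega$ be the Iwahori-Weyl group and
$\tS$ its set of simple reflections. A \emph{level} is a $\s$-stable subset
$K\subset\tS$ generating a finite group $W_K$. We write $\brK$ for its parahoric
subgroup and ${}^K\tW$ for the set of $w\in\tW$ which are minimal in $W_Kw$.

Take a special vertex of $\al$ as origin of $V$, and call the Weyl chamber
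containing $\al$ dominant. Then $W_a=\BZ\Phi^\vee\rtimes W_0$ for a reduced root
system $\Phi$, with simple reflections $\BS_0$. The linear part of an affine map
$g$ is denoted by $p(g)$. The Frobenius acts affinely on $V$, and $\s_0$ is the
element of $W_0\,p(\s)$ which preserves the dominant chamber. We identify $V$
with its dual by an inner product invariant under $W_0$ and $\s_0$. The dominant
element of $W_0v$ is written $\bar v$.

We also write $\mu$ for the dominant vector of $V$ defined by $\{\mu\}$, and
$\mu^\diamond$ for its $\s_0$-average. For a $\s_0$-orbit $\CO\subset\BS_0$, let
$\omega_\CO$ be the sum of the fundamental weights indexed by $\CO$, and put
\[
m_\CO=\<\mu,\omega_\CO\>,\qquad d_\CO=m_\CO+\{\<\s(0),\omega_\CO\>\},
\]
where $\{\cdot\}$ is the fractional part. Thus $d_\CO-1<m_\CO\le d_\CO$. By our
assumption on $G$, the Frobenius permutes the components of the Dynkin diagram
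transitively. So $\CO$ meets every component, and
\begin{equation}\label{pos}
\<v,\omega_\CO\>>0\quad\text{for every dominant }v\ne0.
\end{equation}

\subsubsection*{The admissible set}
Let $\tau\in\Omega$ be the element with $\Adm(\{\mu\})\subset W_a\tau$. Put
$\delta=\tau\s$ and $\BW=W_a\delta$. The map $w\mapsto w\s$ identifies $W_a\tau$
with $\BW$, which we regard as a set of isometries of $V$. We transport the
length and the Bruhat order to $\BW$. Then $\s$-conjugation by $W_a$ becomes
conjugation, and $\Adm(\{\mu\})$ becomes
\[
\CA=\{g\in\BW;\ g\le t^\lambda\s\text{ for some }\lambda\in W_0\mu\},
\]
where $t^\lambda$ is translation by $\lambda$. Let ${}^K\!\CA$ be the set of
$g\in\CA$ which are minimal in $W_Kg$. It corresponds to
$\Adm(\{\mu\})\cap{}^K\tW$.

The point $\mu+\s(0)$ lies in the coweight lattice, so its $W_a$-orbit is its
class modulo $\BZ\Phi^\vee$. Hence
\begin{equation}\label{cong}
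\<g(0),z\omega_\CO\>\in d_\CO+\BZ\qquad(g\in\BW,\ z\in W_0).
\end{equation}

\subsubsection*{Affine roots and the Bruhat order}
An \emph{affine root} is a function $a=\<\alpha,\cdot\>+k$ with $\alpha\in\Phi$
and $k\in\BZ$. Its reflection is $r_a(y)=y-a(y)\alpha^\vee$. Throughout, $\alpha$
and $\alpha'$ denote the gradients of $a$ and $a'$. We call $a$ \emph{positive} if
it is positive on $\al$, and we let $\Inv(g)$ be the set of positive affine roots
which are negative on $g\al$. The following facts are standard
\cite[Chapters~1--3]{BB}.
\begin{enumerate}[label=(B\arabic*)]
\item For positive $a$, we have $r_ag<g$ if and only if $a\in\Inv(g)$. If
$g=s_1\cdots s_n\delta$ is reduced and $a_i$ is the simple affine root of $s_i$,
then $\Inv(g)=\{a_i\circ s_{i-1}\cdots s_1;\ 1\le i\le n\}$. If $u\in W_a$ and
$\Inv(u)\subset\Inv(g)$, then some reduced word for $g$ begins with one for $u$.
\item Bruhat intervals are graded by length, and an interval of length two has
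two middle elements.
\item If $x\le g$ and $s\in\tS$, then $sx\le g$ or $sx\le sg$, and likewise on
the right. The map $g\mapsto\min(W_Kg)$ preserves the order.
\item Each $W_a$-orbit in $V$ meets $\clal$ in exactly one point $y$. The
stabilizer of $y$ is generated by the simple reflections it contains, and the
translates of $\clal$ under it cover a neighbourhood of $y$.
\end{enumerate}

\subsubsection*{The Newton vector}
For $g\in\BW$ let $V_g=\ker(p(g)-1)$. This is the orthogonal complement of the
image of $p(g)-1$. Some power $g^n$ is a translation $t^{n\nu_g}$, and $\nu_g$ is
the \emph{Newton vector} of $g$. It is the orthogonal projection of $gy-y$ to
$V_g$, for any point $y$:
\begin{equation}\label{newton}
\nu_g\in V_g,\qquad\<\nu_g,v\>=\<gy-y,v\>\qquad(v\in V_g,\ y\in V).
\end{equation}
The element $w$ has central Newton vector when $\nu_{w\s}=0$. Moreover,
$\nu_g=0$ if and only if $g$ has finite order, if and only if $g$ has a finite
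orbit, if and only if $g$ has a fixed point.

\begin{lemma}\label{refl}
Let $g\in\BW$, let $a$ be an affine root, and put $x=r_ag$.
\begin{enumerate}[label=(\alph*)]
\item If $v\in V_g\cap\alpha^\perp$, then $v\in V_x$ and
$\<\nu_x,v\>=\<\nu_g,v\>$.
\item If $\alpha$ is not orthogonal to $V_g$, then $V_x=V_g\cap\alpha^\perp$.
\item The root $\alpha$ is not orthogonal to both $V_g$ and $V_x$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) follows from \eqref{newton}. If $v\in V_x$, then
$p(g)v-v=-\<\alpha,v\>\alpha^\vee$, and this vector is orthogonal to $V_g$. This
gives (b). If (c) failed, then $V_g=V_x$ by (a). But $p(g)$ and $p(x)$ have
opposite determinants, and the determinant of an orthogonal map is $(-1)^k$,
where $k$ is the codimension of its fixed space.
\end{proof}

\begin{lemma}\label{cox}
Let $J\subset\BS_0$ be $\s_0$-stable, and let $c_J$ be a product of simple
reflections, one from each $\s_0$-orbit in $J$. The fixed space of $c_J\s_0$ is
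spanned by the $\omega_\CO$ with $\CO\not\subset J$. For $\CO\subset J$, the
vector $(c_J\s_0)^{-1}\omega_\CO-\omega_\CO$ is a root.
\end{lemma}

\begin{proof}
Write $c_J=s_1\cdots s_k$, where $s_j$ has simple root $\alpha_j$ and lies in the
orbit $\CO_j$. Then $\omega_{\CO_j}-c_J\s_0\omega_{\CO_j}$ is the root
$\beta_j=s_1\cdots s_{j-1}\alpha_j$. Applying $(c_J\s_0)^{-1}$ gives the second
claim. A fixed vector of $c_J\s_0$ is orthogonal to all $\beta_j$, hence to all
$\alpha_j$. It is therefore fixed by $c_J$, then by $\s_0$, and so it is
orthogonal to all simple roots of $J$. Conversely, $\omega_\CO$ is clearly fixed
for $\CO\not\subset J$.
\end{proof}

\subsection{$\s$-conjugacy classes}
Let $\kappa$ be the Kottwitz map on the set $B(G)$ of $\s$-conjugacy classes of
$G(\brF)$, and let $\bar\nu_b$ be the image in $V$ of the dominant Newton point of
$b$. (Its central part is determined by $\kappa(b)$.) A class is \emph{basic} if
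$\bar\nu_b=0$. Write $\dot w\in G(\brF)$ for a lift of $w\in\tW$. The set
$B(G,\{\mu\})$ consists of the classes with $\kappa(b)=\kappa(\dot\tau)$ and
$\bar\nu_b\le\mu^\diamond$, where $v\le v'$ means that $v'-v$ is a non-negative
combination of simple coroots. For $g=w\s\in\BW$ put $[g]=[\dot w]$.
\begin{enumerate}[label=(A\arabic*)]
\item The classes with Kottwitz invariant $\kappa(\dot\tau)$ are the $[g]$ with
$g\in\BW$. The Newton point of $[g]$ is $\bar\nu_g$, and it is fixed by $\s_0$.
The only basic class among them is $[b_0]=[\dot\tau]$. See \cite{Ko} and
\cite[\S3]{He14}.
\end{enumerate}

\subsection{Affine Deligne-Lusztig varieties}
For $g=w\s\in\BW$ and $b\in G(\brF)$ put
\begin{align*}
X_g(b)=X_w(b)&=\{\gamma\brI;\ \gamma^{-1}b\s(\gamma)\in\brI\dot w\brI\},\\
X(\mu,b)_K&=\{\gamma\brK;\ \gamma^{-1}b\s(\gamma)\in\brK\Adm(\{\mu\})\brK\}.
\end{align*}
These are schemes in equal characteristic and perfect schemes in mixed
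characteristic. We set $\dim\emptyset=-\infty$. The following facts hold for
every $G$, $\mu$ and $K$; see also the survey \cite{HeCDM}.
\begin{enumerate}[label=(A\arabic*),start=2]
\item Suppose that $g$ is \emph{straight}, that is, $\ell(g^n)=n\ell(g)$ for all
$n\ge1$. Then $X_g(b)$ is empty unless $[b]=[g]$, in which case it has dimension
$0$ \cite[Theorems~3.5 and~4.8]{He14}.
\item (Deligne-Lusztig reduction) Let $s\in\tS$. If $\ell(sgs)=\ell(g)$, then
$\dim X_g(b)=\dim X_{sgs}(b)$. If $\ell(sgs)=\ell(g)-2$, then
$\dim X_g(b)\ge1+\dim X_{sg}(b)$. See \cite[Corollary~2.5.3]{GH10} and
\cite[\S4]{He14}.
\item $X(\mu,b)_K$ is non-empty if and only if $[b]\in B(G,\{\mu\})$
\cite{He16}. Its dimension is the maximum of $\dim X_g(b)$ over
$g\in{}^K\!\CA$; see \cite[\S3.4]{GH15} and \cite[Proposition~6.20]{HR}.
\end{enumerate}

\section{Main results}\label{sec:main}

\subsection{} The next two definitions are taken from \cite[\S3.1]{GHN}.

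\begin{definition}
A class $[b]\in B(G,\{\mu\})$ is \emph{Hodge-Newton decomposable} if there is a
$\s_0$-stable subset $J\subsetneq\BS_0$ which contains all simple reflections
fixing $\bar\nu_b$, and such that $\mu^\diamond-\bar\nu_b$ is a non-negative
combination of the simple coroots of $J$. The pair $(G,\{\mu\})$ is \emph{fully
Hodge-Newton decomposable} if this holds for all non-basic classes in
$B(G,\{\mu\})$.
\end{definition}

\begin{definition}
The coweight $\mu$ is \emph{minute} if $d_\CO\le1$ for all $\s_0$-orbits $\CO$.
\end{definition}

\subsection{Precise version of the main theorem}

\begin{theorem}\label{main}
Let $G$ and $\{\mu\}$ be as in \S\ref{setup}, and let $K$ be a level. The
following are equivalent.
\begin{enumerate}[label=(\arabic*)]
\item (HN-decomp) $(G,\{\mu\})$ is fully Hodge-Newton decomposable.
\item (minute) $\mu$ is minute.
\item (non-basic) $\dim X(\mu,b)_K=0$ for all non-basic $[b]\in B(G,\{\mu\})$.
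\item (one class) For each $g\in{}^K\!\CA$, exactly one $[b]\in B(G,\{\mu\})$ has
$X_g(b)\ne\emptyset$.
\item (basic) Each $g\in{}^K\!\CA$ with $X_g(b_0)\ne\emptyset$ fixes a point of
$\clal$.
\item (FC) Each $g\in{}^K\!\CA$ with $\nu_g=0$ fixes a point of $\clal$.
\end{enumerate}
Hence each of (3)--(6) holds either for all levels or for none.
\end{theorem}

\begin{theorem}\label{dichotomy}
Let $\mu$ be minute and $g\in\CA$. If $\nu_g=0$, then $g$ fixes a point of
$\clal$. If $\nu_g\ne0$, then $g$ is straight.
\end{theorem}

\section{Decomposable elements}

\subsection{The coweight polytope}
Let $P$ be the convex hull of $W_0\mu$. Its support function is
\[
h(v)=\max_{q\in P}\<q,v\>=\<\mu,\bar v\>.
\]

\begin{lemma}\label{polytope}
Let $g\in\CA$. Then $go-o\in P$. If $\<go-o,v\>=h(v)$ and $g<r_ag\in\CA$, then
$\alpha\perp v$.
\end{lemma}

\begin{proof}
Suppose that $g<r_ag$. We may take $a$ positive, so that $a(o)>0$ and $a(go)>0$.
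For $q=r_ago-o$ we have
\[
q=(go-o)-a(go)\alpha^\vee,\qquad s_\alpha q=(go-o)+a(o)\alpha^\vee.
\]
Thus $go-o$ is an interior point of the segment from $q$ to $s_\alpha q$. Since
$t^\lambda\s o-o=\lambda$, the first claim follows by descending induction on the
length. In the second claim the segment lies in $P$, so $\<\cdot,v\>$ attains its
maximum on the segment at an interior point, and is constant on it.
\end{proof}

\begin{definition}
An element $g\in\BW$ is \emph{decomposable} if $\<\nu_g,v\>=h(v)>0$ for some
$v\in V_g$. Condition (D) says that every $g\in\CA$ with $\nu_g\ne0$ is
decomposable.
\end{definition}

\subsection{The support}
For $g=u\delta\in\BW$, let $\supp(g)$ be the smallest $\delta$-stable subset of
$\tS$ which contains the letters of a reduced word for $u$.

\begin{lemma}\label{support}
An element $g\in\BW$ fixes a point of $\clal$ if and only if $\supp(g)\ne\tS$. If
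$\supp(g)=\tS$, then $\nu_x\ne0$ for some $x\le g$.
\end{lemma}

\begin{proof}
If $u\delta$ fixes $y\in\clal$, then $\delta y=y=uy$ by (B4), and all elements of
$\supp(g)$ fix $y$. So $\supp(g)\ne\tS$. Conversely, let $I\subsetneq\tS$ be
$\delta$-stable. As $\delta$ permutes the components of $\tS$ transitively, $I$
contains none of them. So $\clal$ has a face whose stabilizer is $W_I$. Its
barycentre $y_I$ is fixed by $W_I\delta$, and by no simple reflection outside $I$.
This proves the first claim.

If $\supp(g)=\tS$, then there is a subword $x=s_1\cdots s_k\delta\le g$ with one
letter from each $\delta$-orbit in $\tS$. Suppose that $x$ fixes a point $y$. The
element $x'=s_1x$ fixes $y_I$, where $I$ is the complement of the orbit of $s_1$.
Therefore $|s_1y-y_I|=|x'y-x'y_I|=|y-y_I|$. Since $y_I$ is not on the wall of
$s_1$, this forces $s_1y=y$, and so $x'y=y$. Repeating the argument, we find that
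$y$ is fixed by $s_1,\dots,s_k$ and $\delta$, hence by all of $W_a$. This is
absurd, so $\nu_x\neq0$.
\end{proof}

\subsection{(D) $\Rightarrow$ (6 FC) for all levels}\label{Dto6}
Assume (D), and suppose that $g\in\CA$ fixes no point of $\clal$. We show that
$\nu_g\ne0$. By Lemma~\ref{support} there is $x\le g$ with $\nu_x\ne0$, and by (D)
there is $v\in V_x$ with $\<\nu_x,v\>=h(v)>0$. If $x<r_ax\le g$, then
$\alpha\perp v$ by \eqref{newton} and Lemma~\ref{polytope}. By
Lemma~\ref{refl}(a), the same $v$ works for $r_ax$. Going up a chain from $x$ to
$g$, we obtain $\<\nu_g,v\>>0$.\qed

\section{First part of the proof}

This section establishes the first row of \S\ref{leitfaden}, together with
Theorem~\ref{dichotomy}.

\subsection{(1 HN-decomp) $\Rightarrow$ (2 minute)}\label{1to2}
Suppose that $d_\CO>1$, and let $J=\BS_0-\CO$. Choose $g\in\BW$ with linear part
$c_J\s_0$. By \eqref{cong}, after composing $g$ with a translation in
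$\BZ\Phi^\vee$ we may assume that $\<g(0),\omega_\CO\>=d_\CO-1$. By
Lemma~\ref{cox} and \eqref{newton},
\[
\nu_g=(d_\CO-1)\frac{\omega_\CO}{|\omega_\CO|^2}\ \le\
m_\CO\frac{\omega_\CO}{|\omega_\CO|^2}\ \le\ \mu^\diamond.
\]
The last inequality holds because the middle term is the $W_J$-average of the
dominant vector $\mu^\diamond$. So $[g]$ is a non-basic class in $B(G,\{\mu\})$.
The simple reflections fixing $\nu_g$ form the maximal proper $\s_0$-stable subset
$J$, and $\<\mu^\diamond-\nu_g,\omega_\CO\>>0$. Hence $[g]$ is not Hodge-Newton
decomposable.\qed

\subsection{(2 minute) $\Rightarrow$ (1 HN-decomp) and (D)}\label{2to1}
The minute condition enters through the following lemma.

\begin{lemma}\label{key}
Let $\mu$ be minute, and let $g\in\BW$ have Newton vector $\nu\ne0$. Assume that
$g\in\CA$ or that $\bar\nu\le\mu^\diamond$. Then $\<\nu,v\>=h(v)$ for all $v$ in a
neighbourhood of $\nu$ in $V_g$.
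\end{lemma}

\begin{proof}
Take $v\in V_g$ so close to $\nu$ that every closed Weyl chamber containing $v$
contains $\nu$. Then $v=z\bar v$ and $\nu=z\bar\nu$ for some $z\in W_0$. Write
$z^{-1}p(g)z=u\s_0$ with $u\in W_0$. This map fixes $\bar v$, and $\s_0\bar v$ is
dominant, so both $\s_0$ and $u$ fix $\bar v$. Thus
$\bar v=\sum k_\CO\omega_\CO$ with $k_\CO\ge0$, and $u$ is a product of simple
reflections fixing $\bar v$.

If $k_\CO>0$, it follows that $z\omega_\CO\in V_g$. Consider the number
$\<\nu,z\omega_\CO\>=\<\bar\nu,\omega_\CO\>$. It is positive by \eqref{pos}. It is
at most $m_\CO$, by Lemma~\ref{polytope} and \eqref{newton} if $g\in\CA$, and
directly if $\bar\nu\le\mu^\diamond$. It lies in $d_\CO+\BZ$ by \eqref{newton}
and \eqref{cong}. Since $m_\CO\le d_\CO\le1$, it must equal $m_\CO$. Summing over
$\CO$ gives $\<\nu,v\>=\sum k_\CO m_\CO=h(v)$.
\end{proof}

For $g\in\CA$, the case $v=\nu$ is condition (D). For a non-basic class
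$[g]\in B(G,\{\mu\})$, the same case reads $\<\mu^\diamond-\bar\nu,\bar\nu\>=0$.
Now $\mu^\diamond-\bar\nu$ is a non-negative combination of simple coroots and
$\bar\nu$ is dominant. So only coroots orthogonal to $\bar\nu$ occur, and $[g]$ is
Hodge-Newton decomposable. By (A1), this proves (1).\qed

\subsection{Proof of Theorem~\ref{dichotomy}}
Since (D) holds, the first assertion is \S\ref{Dto6}. Let $g\in\CA$ and
$\nu=\nu_g\ne0$. The length of $g^n$ is the number of root hyperplanes between $o$
and $g^no$. So it suffices to show that, for every affine root $a$, the sequence
$a(g^no)$ changes sign at most once. We may assume that $\<\alpha,\nu\>\ge0$.

\emph{Case $\<\alpha,\nu\>>0$.} By Lemmas~\ref{polytope} and~\ref{key}, the vector
$q=go-o$ maximizes $\<\cdot,\nu\>$ on $P$. Comparing it with $s_\beta q$, we see
that $\<\beta,q\>\ge0$ for every root $\beta$ with $\<\beta,\nu\>>0$. This applies
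to $\beta=p(g)^{-n}\alpha$, and gives $a(g^{n+1}o)-a(g^no)\ge0$. So the sequence
is monotone.

\emph{Case $\<\alpha,\nu\>=0$.} Suppose that the sign changes somewhere. After
replacing $a$ by some $a\circ g^n$, we have $x=r_ag<g$, and so $x\in\CA$. We show
that $\alpha$ is orthogonal to both $V_x$ and $V_g$, contrary to
Lemma~\ref{refl}(c).

By Lemma~\ref{refl}(a) we have $\<\nu_x,\nu\>=|\nu|^2$, so $\nu_x\ne0$. By
Lemma~\ref{key}, $\<xo-o,v\>=h(v)$ for all $v$ in a non-empty open subset of
$V_x$. Since $x<r_ax\in\CA$, Lemma~\ref{polytope} gives $\alpha\perp V_x$.

Next, for $v\in V_g$ close to $\nu$, the same two lemmas give
\[
a(go)\<\alpha^\vee,v\>=\<go-o,v\>-\<xo-o,v\>=h(v)-\<xo-o,v\>\ge0.
\]
The left side is linear in $v$ and vanishes at $\nu$, so it vanishes on $V_g$. As
$a(go)\ne0$, we get $\alpha\perp V_g$.\qed

\subsection{(2 minute) $\Rightarrow$ (3 non-basic), (4 one class), (5 basic)}
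\label{2to345}
Let $g=w\s\in\CA$, and apply Theorem~\ref{dichotomy}. If $\nu_g=0$, then $g$ fixes
a point of $\clal$. By (B4), the parahoric subgroup $\brP$ of this point is stable
under $\operatorname{Int}(\dot\tau)\circ\s$, and
$\brI\dot w\brI\subset\brP\dot\tau$. By Lang's theorem $\brP\dot\tau\subset[b_0]$,
so $X_g(b)\ne\emptyset$ exactly when $[b]=[b_0]$. If $\nu_g\ne0$, then $g$ is
straight. By (A2), $X_g(b)\ne\emptyset$ exactly when $[b]$ is the non-basic class
$[g]$, and then $\dim X_g(b)=0$. Together with (A4), this gives (3), (4) and
(5).\qed

\subsection{Each of (3), (4), (5) implies (6 FC)}\label{345to6}

\begin{lemma}\label{curve}
Let $g\in\BW$ with $\supp(g)=\tS$. Then $X_g(b)\ne\emptyset$ for some non-basic
$b$. If $\nu_g=0$, then $b$ can be chosen such that $\dim X_g(b)\ge1$.
\end{lemma}

\begin{proof}
We use induction on $\ell(g)$. If $\nu_g\ne0$, take $[b]=[g]$. Assume that
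$\nu_g=0$.

A \emph{shift} of $x\in\BW$ is an element $sxs$ with $s\in\tS$ and $sx<x$. It is
obtained by removing $s$ from the front of a reduced word and appending
$\delta s\delta^{-1}$. If the length stays the same, then $\supp(sxs)=\supp(x)$.
Otherwise it drops by two; then $\delta s\delta^{-1}$ occurs in $sx$, so
$\supp(sx)=\supp(x)$.

Suppose that some sequence of shifts starting from $g$ lowers the length, and that
this first happens in passing from $x$ to $sxs$. Then
$\dim X_g(b)=\dim X_x(b)\ge1+\dim X_{sx}(b)$ for all $b$, by (A3). The induction
hypothesis for $sx$ finishes the proof.

It remains to exclude that all iterated shifts of $g$ have length $\ell(g)$. In
that case they form, with $g$, a finite set $\CC$ of elements with full support.
Choose $(x,y)\in\CC\times\clal$ such that $q=xy-y$ is as short as possible. Then
$q\ne0$ by Lemma~\ref{support}, and $q\perp V_x$ because $\nu_x=0$. So $p(x)q\ne q$,
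and the midpoint $y'$ of $y$ and $xy$ satisfies
\[
|xy'-y'|=\tfrac12|q+p(x)q|<|q|.
\]
Let $u\al$, with $u\in W_a$, be the alcove containing $y'+\varepsilon(o-y')$ for
small $\varepsilon>0$. If $a\in\Inv(u)$, then $a(y')<0\le a(y)$, so $a(xy)<0$ and
$a\in\Inv(x)$. By (B1), a reduced word for $x$ begins with one for $u$. Shifting
these letters one by one shows that $u^{-1}xu\in\CC$. The pair
$(u^{-1}xu,u^{-1}y')$ contradicts the choice of $(x,y)$.
\end{proof}

Now suppose that (6) fails for $g\in{}^K\!\CA$. Then $[g]=[b_0]$, so
$X_g(b_0)\ne\emptyset$ and (5) fails. By Lemmas~\ref{support} and~\ref{curve},
there is a non-basic $b$ with $\dim X_g(b)\ge1$. By (A4), we have
$[b]\in B(G,\{\mu\})$ and $\dim X(\mu,b)_K\ge1$. So (3) and (4) fail as well.\qed

\section{The second part of the proof}

\subsection{}\label{AK}
It remains to show that (6) implies (2). Let $e\in\clal$ be a point fixed by $\s$,
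and let $K$ be the set of simple reflections fixing $e$. Then $K$ is a level. Every
level arises in this way, from the barycentre of its face. Put
\[
\CT=\{t\in\BW;\ te-e\in W_0\mu\}=\bigcup_{\lambda\in W_0\mu}t^\lambda W_K\s
=\bigcup_{\lambda\in W_0\mu}W_Kt^\lambda\s,
\]
and let $\CA_K$ be the set of all $g\in\BW$ with $g\le t$ for some $t\in\CT$. This
is a finite set containing $\CA$. The set $\CT$ is stable under left and right
multiplication by $W_K$, and by (B3) so is $\CA_K$.

We first restate (6) without reference to minimal coset representatives.

\begin{lemma}\label{star}
Assume $(6)_K$. Then every $g\in\CA_K$ with $\nu_g=0$ has a fixed point $y$ such
that $a(y)\ge0$ for all affine roots $a$ with $a(e)>0$.
\end{lemma}

\begin{proof}
Let $N$ be the order of $g$, and put
$e'=e+\sum_{n=1}^N\varepsilon^n(g^ne-e)$ for a small $\varepsilon>0$. If an affine
root $a$ vanishes at $e$, then $a(e')$ has the sign of the first non-zero term of
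the sequence $a(ge),a(g^2e),\dots$, if there is one. Conjugating $g$ by $u\in W_K$
does not affect the assertion, and it replaces $e'$ by $ue'$. So we may assume that
$e'\in\clal$.

The affine roots vanishing at all the points $g^ne$ form a finite root system $R$
which is stable under $g$. Let $H\subset W_K$ be its Weyl group. Choose $x\in Hg$
preserving the set of positive roots in $R$. Then $x$ normalizes $H$, and
$x^ne=g^ne$ for all $n$. In particular $\nu_x=0$.

We claim that $x$ is minimal in $W_Kx$, that is, $a\circ x$ is positive for every
positive $a$ with $a(e)=0$. For $a\in R$ this holds by the choice of $x$. For
$a\notin R$, the first non-zero term of $a(xe),a(x^2e),\dots$ is positive, because
$e'\in\clal$. If it is the first term, then $(a\circ x)(e)>0$. If not, then
$a\circ x$ vanishes at $e$ and its sequence has the same first non-zero term, so
$(a\circ x)(e')>0$. This proves the claim.

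Since $x\in\CA_K$, we have $x\le ut^\lambda\s$ with $u\in W_K$ and
$\lambda\in W_0\mu$. By (B3), $x\le t^\lambda\s$. Thus $x\in{}^K\!\CA$, and by
$(6)_K$ it fixes some $y_0\in\clal$. The barycentre $y$ of $Hy_0$ is fixed by $H$
and by $x$, hence by $g$. An affine root with $a(e)>0$ is non-negative on
$W_K\clal$, hence at $y$.
\end{proof}

\subsection{A local criterion}
The next lemma detects, from the neighbours of $g$ in $\CA_K$ alone, that $ge-e$
lies on a given supporting hyperplane of $P$. It holds for every $\mu$.

\begin{lemma}\label{local}
Let $g\in\CA_K$ and $v\in V$. Suppose that $a(e)\le0\le a(ge)$ for every affine
root $a$ with $\<\alpha,v\>>0$ and $r_ag\in\CA_K$. Then $\<ge-e,v\>=h(v)$.
\end{lemma}

\begin{proof}
We may replace $(g,v)$ by $(ugu',p(u)v)$ with $u,u'\in W_K$. By (B4) we may
therefore assume that $e-\varepsilon v\in\clal$ and $ge+\varepsilon v\in g\clal$
for some $\varepsilon>0$. Then every $a$ as in the hypothesis is negative on $\al$
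and positive on $g\al$. This has two consequences:
\begin{enumerate}[label=(\roman*)]
\item if $g<r_ag\in\CA_K$, then $\alpha\perp v$;
\item no $a\in\Inv(g)$ has $\<\alpha,v\>>0$.
\end{enumerate}

For $x\in\BW$ let $f_x$ be the affine function $y\mapsto\<xy,v\>$. Then
\begin{equation}\label{fx}
f_{r_ax}=f_x-\<\alpha^\vee,v\>\,(a\circ x).
\end{equation}
We show by induction on the length that $f_x=f_g$ whenever $g\le x\in\CA_K$. If $x$
covers $g$, this is (i). If $\ell(x)\ge\ell(g)+2$, then by (B2) $x$ covers two
distinct elements $r_ax$ and $r_{a'}x$ lying above $g$. The induction hypothesis
and \eqref{fx} give $\<\alpha^\vee,v\>a=\<\alpha'^\vee,v\>a'$. Since $a$ and $a'$
are not proportional, both coefficients vanish, and $f_x=f_{r_ax}=f_g$.

Choose a maximal element $t$ of $\CA_K$ above $g$. Then $\lambda=te-e$ lies in
$W_0\mu$, and $\<\lambda,v\>=\<ge-e,v\>$ because $f_t=f_g$. Suppose that
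$\<\lambda,v\><h(v)$. Then $\lambda$ and $v$ lie in no common closed Weyl chamber,
so there is a root $\alpha$ with $\<\alpha,v\>>0$ and $\<\alpha,\lambda\>\le-1$.
Let $a$ be the affine root with gradient $\alpha$ and $0<a(e)\le1$. It is positive,
and $a(te)\le0$. If $a(te)=0$, then $r_at\in\CT$, so $r_at<t$ by maximality. Hence
$a\in\Inv(t)$ in either case.

Now descend from $t$ to $g$ along a saturated chain. At each step $x>r_{a'}x$ we
have $\alpha'\perp v$, by \eqref{fx} and the constancy of $f_x$. A reduced word for
$r_{a'}x$ is obtained from one for $x$ by deleting a letter. So by (B1), if
$a\in\Inv(x)$ and $a\ne\pm a'$, then $a$ or $a\circ r_{a'}$ lies in
$\Inv(r_{a'}x)$. The gradients of these two affine roots have the same pairing with
$v$. Thus every element of the chain has an inversion whose gradient pairs
positively with $v$. For $g$ this contradicts (ii).
\end{proof}

\subsection{(6 FC) for one level $\Rightarrow$ (D)}\label{6toD}
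Assume $(6)_K$, and suppose that (D) fails. Among the elements of $\CA_K$ which
have non-zero Newton vector and are not decomposable, choose $g$ with $\dim V_g$
minimal. Put $\nu=\nu_g$. We verify the hypothesis of Lemma~\ref{local} for
$v=\nu$.

Let $\<\alpha,\nu\>>0$ and $x=r_ag\in\CA_K$. By Lemma~\ref{refl}, $V_x$ is a proper
subspace of $V_g$, on which $\<\nu_x,\cdot\>$ and $\<\nu,\cdot\>$ agree. So $x$ is
not decomposable either, and $\nu_x=0$ by minimality. Let $y$ be the fixed point of
$x$ given by Lemma~\ref{star}. Then $gy=r_ay$, and \eqref{newton} gives
\[
0<|\nu|^2=\<gy-y,\nu\>=-a(y)\<\alpha^\vee,\nu\>.
\]
Hence $a(y)<0$ and $a(gy)=-a(y)>0$. So the affine roots $a$ and $-a\circ g$ are
negative at $y$. By the choice of $y$, neither has a positive value at $e$. That
is, $a(e)\le0\le a(ge)$.

Lemma~\ref{local} now gives $h(\nu)=\<ge-e,\nu\>=|\nu|^2>0$. So $g$ is
decomposable, a contradiction.\qed

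\subsection{(6 FC) for all levels $\Rightarrow$ (2 minute)}\label{6to2}
Let $c=c_{\BS_0}$ be as in Lemma~\ref{cox}. Then $c\s_0-1$ is invertible, so an
affine map whose linear part is conjugate to $c\s_0$ has exactly one fixed point.
Take an element of $W_a\s$ with linear part $c\s_0$, and conjugate it by $W_a$ so
that its fixed point $e$ lies in $\clal$. We obtain an element $u\s\in W_a\s$ with
linear part $zc\s_0z^{-1}$, for some $z\in W_0$. By (B4) we have $\s e=e$, so $e$
defines a level $K$ as in \S\ref{AK}.

The element $g=t^{z\mu}u\s$ satisfies $ge-e=z\mu$, so it lies in $\CA_K$. It has a
unique fixed point $y_0$. For a $\s_0$-orbit $\CO$, consider the function
\[
a(y)=\<gy-y,z\omega_\CO\>+1-d_\CO.
\]
Its gradient is a root by Lemma~\ref{cox}, and $a(0)\in\BZ$ by \eqref{cong}. So $a$
is an affine root. Since $a(e)=m_\CO+1-d_\CO>0$, Lemma~\ref{star} gives
\[
0\le a(y_0)=1-d_\CO.
\]
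Thus $\mu$ is minute. This was the last implication in \S\ref{leitfaden}, and
Theorem~\ref{main} is proved.\qed

\end{document}
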